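\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{latexsym,amssymb,amsmath}
\usepackage{indentfirst}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}.\ }
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{\bf {\large{ON THE MINIMUM MASS OF AN ELECTRIC CHARGE}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boya and Rivera assumed that every electric charge needs a minimum mass to support it. We prove a quantitative form of this statement, without perturbation theory, from Gauss' law, Lorentz invariance of the vacuum, and positivity of the metric and of the energy. The one further hypothesis is that the charge has a finite size $r$: it can be localized within any distance $R\ge r$ at the Heisenberg cost, of order $1/R$. Then its mass $m$ is positive, and either $m>1/r$ or the exact running coupling obeys
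\[
\alpha(\Lambda)-\alpha\ \ge\ c\,\alpha^2q^2\log(1+\Lambda^2/m^2),\qquad \Lambda\le 1/r,
\]
where $q$ is the charge and $c$ depends only on the localization constants. This is a lower bound on $m$. It holds for any spin and coupling strength, and for infraparticles.

Free fields show that the dependence on $\Lambda/m$ is the best that our inputs allow. The constant is far too small to predict the electron mass.
\end{abstract}

{\small PACS: 11.10.Cd, 11.55.Hx, 12.20.-m}

\section{Motivation}

All known electrically charged particles are massive, and the Standard Model offers no general reason for it. In their survey of the six scales of the particle spectrum, Boya and Rivera \cite{BR} take as a guiding assumption that a charge cannot exist without some minimum mass. They support it with the ultraviolet behaviour of Quantum Electrodynamics (QED) and with the self-energy $\alpha q^2/r$ of Lorentz, but they give no derivation. Axiomatic work on QED has also taken the massiveness of charges as an input \cite{B82}.

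Three kinds of results bear on the question. There are arguments against \emph{exactly} massless charges \cite{WW,GRI,MS86,PSW}, which give no bound on a nonzero mass. There are \emph{perturbative} relations between the mass and the vacuum polarization, from Landau \cite{LP} to the recent work on approximate one-form symmetries \cite{COR}. And there are \emph{conjectural} bounds from gravitation \cite{GL,FL}. We shall recall each in its place. To our knowledge, no lower bound on the mass of an electric charge has been proved from the general principles of quantum field theory.

Our main result, Theorem 3, is such a bound. The idea is simple. A charge that is cheap to localize must also turn up often in the fluctuations of the vacuum. Gauss' law converts these fluctuations into a growth of the effective coupling. Every octave between the size of the particle and its Compton length then contributes a fixed amount to that growth, and the number of octaves is limited.

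\section{Charges, sizes and masses: general discussion}

We put $\hbar$ and the speed of light equal to one, and measure charges in units of the positron charge. We need four ingredients.

\begin{enumerate}
\item The \underline{vacuum}. The electromagnetic field $F^{\mu\nu}$ is a Hermitian Wightman field on a Hilbert space with positive metric and vacuum $\Omega$. The current is given by
\begin{equation}\label{eq:max}
\partial_\mu F^{\mu\nu}=\sqrt{4\pi\alpha}\;j^\nu .
\end{equation}
We use this only through the representation of K\"all\'en and Lehmann \cite{KL},
\begin{equation}\label{eq:KL}
\langle\Omega,j^0(x)j^0(y)\Omega\rangle=\frac1{4\pi\alpha}\int s\,d\rho(s)\int\frac{d^3k}{(2\pi)^3\,2\omega}\;\bk^2\,e^{-ik(x-y)} .
\end{equation}
Here $k^0=\omega=\sqrt{\bk^2+s}$, and $\rho$, the spectral measure of the photon propagator, is a positive measure of polynomial growth on $[0,\infty)$. What matters is the factor $s$, together with the finiteness of $\rho$ near $s=0$.

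Let us recall their origin. Out of $\Omega$, the field $F$ creates only massless states of helicity $\pm1$, on which its divergence vanishes, and spin-one states of mass $\sqrt s$. The latter have wave functions $a\,k\wedge\epsilon+b\,{*(k\wedge\epsilon)}$, whose divergence is $a\,s\,\epsilon$ up to a phase. This gives (\ref{eq:KL}), with $\rho$ the weight $|a|^2$. In the tempered two-point function $\sum_i(\langle E_iE_i\rangle+\langle B_iB_i\rangle)$ the same states have weight $(|a|^2+|b|^2)(3s+4\bk^2)$, so $\rho$ is locally finite and of polynomial growth. Magnetic currents ($b\neq0$) are allowed.

We give the photon unit weight, $\rho(\{0\})=1$, so that $\alpha$ is the measured fine structure constant. The exact running coupling and its beta function are
\begin{equation}\label{eq:run}
\alpha(\Lambda)=\alpha\int\frac{\Lambda^2\,d\rho(s)}{s+\Lambda^2},\qquad
\beta(\Lambda)=\Lambda^2\frac{d\alpha(\Lambda)}{d\Lambda^2}=\alpha\int\frac{s\Lambda^2\,d\rho(s)}{(s+\Lambda^2)^2}.
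\end{equation}
If the integrals diverge at large $s$, both are read as $+\infty$.

\item The \underline{detector}. Fix real smooth functions $g(\bx)$ and $h(t)$, with $g=1$ near the origin, $\int h=1$, and $g(\bx)h(t)$ supported in $|t|+|\bx|<1$. The charge found at the scale $R$, and its vacuum variance, are
\begin{equation}\label{eq:Q}
Q_R=\int d^4x\;j^0(t,\bx)\,g(\bx/R)\,\frac{h(t/R)}R,\qquad V(R)=\|Q_R\Omega\|^2 .
\end{equation}

\item The \underline{charged states}. They lie in a Hilbert space $\mathcal H$ with a continuous unitary representation $U(x)=e^{i(Hx^0-\mathbf P\cdot\bx)}$ of the translations, such that $H\ge|\mathbf P|$. The detector is represented there by a self-adjoint operator, again called $Q_R$, and $Q_R(x)=U(x)Q_RU(x)^*$. The space may be a direct sum of sectors, for particle and antiparticle or for different photon clouds. The \emph{mass} is
\[
m=\inf\operatorname{spec}H .
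\]
We assume neither a mass eigenstate nor Lorentz boosts on $\mathcal H$. Both are absent in electrically charged sectors \cite{B86}.

\item The \underline{size}. For $L>0$ put
\[
W_L=\{(x^0,x^1,0,0):\ x^1\le-L-|x^0|\}.
\]
A detector $Q_R(x)$ with $x\in W_{2R}$ is spacelike to the half-space $\{x^0=0,\ x^1>-R\}$. Fix constants $K\ge1$ and $\kappa>0$, and let $q\ne0$. We say that a unit vector $\psi\in\mathcal H$ \emph{localizes the charge $q$ at the scale $R$} if

(a) in the state $\psi$, the event $|Q_R|\ge|q|/4$ has probability at least $1/2$;

(b) $\langle\psi,|Q_R(x)|\psi\rangle\le K\sqrt{V(R)}$ for all $x\in W_{2R}$.

We say that the charge has \emph{size at most $r$} if, for every $R$ with $r\le R\le1/m$, there is such a vector with
\begin{equation}\label{eq:size}
\langle\psi,H\psi\rangle\le m+\kappa/R .
\end{equation}
For $m=0$ the range is all $R\ge r$.
\end{enumerate}

Condition (a) says that the detector responds. Condition (b) says that, when moved off to one side, it reads no more than a multiple of the vacuum noise. It holds with $K=1$ if $\psi$ coincides with the vacuum in the causal complement of the half-space.

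More generally, let $\psi=A\Omega/\|A\Omega\|$, where the closed operator $A$ commutes with the bounded functions of $Q_R(x)$, $x\in W_{2R}$. For $X=\min(|Q_R(x)|,n)$ we have
\[
\langle A\Omega,XA\Omega\rangle=\langle A^*A\Omega,X\Omega\rangle\le\|A^*A\Omega\|\sqrt{V(R)},
\]
so (b) holds with $K=\|A^*A\Omega\|/\|A\Omega\|^2$. It is important that only one side is constrained. The electric flux has to reach infinity, but in perturbative QED it can be sent along any spatial cone \cite{BDMRS}.

Equation (\ref{eq:size}) is the uncertainty principle. One expects it for an elementary particle, and for a composite one when $R$ exceeds its radius. The Coulomb energy outside the detector, of order $\alpha q^2/R$, only adds to $\kappa$. A closely related condition was used by D'Antoni, Morsella and Verch \cite{DMV} to single out the charges that survive at short distances. We verify (\ref{eq:size}) for the Dirac field in Sect.~7. For an interacting theory it is a hypothesis.

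\section{The energy of a localized charge}

That positive energy restricts localization has been known at least since Hegerfeldt (1974) \cite{HEG}. Falcone and Conti \cite{FC} have recently bounded the response of a local detector in terms of its dark counts. Closest to what we need is the Bekenstein-type bound of Longo (2024) \cite{LON}: the relative entropy of a state localized in a region of width $2R$ is at most $2\pi RE$. Hollands and Longo \cite{HL} extended it to approximately localized states and to charges localizable in bounded regions, a class which Gauss' law excludes.

The following lemma is a one-sided relative of these bounds. In the vacuum sector, inequalities of this kind follow from the entropy sum rules for wedges \cite{CF,HL}, and the hyperbola in the proof appears in \cite{LON,HL}. The use of complex powers of an observable is familiar from trace inequalities \cite{SBT}. Our version needs no vacuum vector and no modular theory, so it applies to electric charges.

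\head{Lemma 1} \emph{Let $B\ge1$ be a bounded operator on $\mathcal H$, and $\psi$ a unit vector of finite mean energy $E$. If $\langle\psi,U(x)BU(x)^*\psi\rangle\le b$ for all $x\in W_L$, then}
\begin{equation}\label{eq:bek}
\langle\psi,(\log B)\,\psi\rangle\le2\pi LE+\log b .
\end{equation}

\head{Proof} On the strip $z=t+i\tau$, $0\le\tau\le\pi$, define
\[
T(z)=\exp\big\{iL\,[H\sinh z+P_1(\cosh z-1)]\big\},\qquad \Phi(z)=B^{-iz/2\pi}\,T(z)\psi .
\]
The imaginary part of the square bracket is $\sin\tau\,(H\cosh t+P_1\sinh t)\ge0$. Hence $T(z)$ is a contraction, strongly continuous on the strip and analytic inside. So $\Phi$ is bounded, continuous, and analytic inside.

On the lower edge $\|\Phi(t)\|=1$. On the upper edge $T(t+i\pi)=U(x)^*$, with
\[
x=(L\sinh t,\,-L-L\cosh t,\,0,\,0)\in W_L ,
\]
so $\|\Phi(t+i\pi)\|^2=\|B^{1/2}U(x)^*\psi\|^2\le b$. Hadamard's three lines theorem gives
\begin{equation}\label{eq:three}
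\|\Phi(i\tau)\|^2\le b^{\tau/\pi}.
\end{equation}
Put $\psi_\tau=T(i\tau)\psi/\|T(i\tau)\psi\|$. Jensen's inequality, applied to each factor, gives
\begin{align*}
\|\Phi(i\tau)\|^2&=\langle\psi,e^{-2LH\sin\tau}\psi\rangle\,\langle\psi_\tau,B^{\tau/\pi}\psi_\tau\rangle\\
&\ge\exp\Big\{-2LE\sin\tau+\frac\tau\pi\langle\psi_\tau,(\log B)\psi_\tau\rangle\Big\}.
\end{align*}
With (\ref{eq:three}) and $\sin\tau\le\tau$ we get $\langle\psi_\tau,(\log B)\psi_\tau\rangle\le2\pi LE+\log b$. As $\tau\to0$ we have $\psi_\tau\to\psi$, and $\log B$ is bounded. \fin

We next relate the noise of the detector to the running coupling. Norms of functions without a subscript are $L^2$ norms. Put
\[
C=\tfrac12\,\|g\|\,\|\nabla g\|\,\|h-h''\|_{L^1}^2 .
\]

\head{Lemma 2} \emph{For all $R>0$,}
\begin{equation}\label{eq:Vbeta}
V(R)\le\frac{C}{4\pi\alpha^2}\,\beta(1/R).
\end{equation}
\emph{Whether or not $\beta$ is finite, $V(R)\to0$ as $R\to\infty$, and $\int_r^\infty V(R)\,dR/R$ is finite for every $r>0$.}

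\head{Proof} Insert (\ref{eq:Q}) in (\ref{eq:KL}) and rescale $\bk$ by $R$. With hats denoting Fourier transforms,
\begin{equation}\label{eq:V}
V(R)=\frac1{4\pi\alpha}\int d\rho(s)\,sR^2\,w(sR^2),
\end{equation}
\begin{equation}\label{eq:w}
w(\sigma)=\int\frac{d^3k}{(2\pi)^3}\,\frac{\bk^2}{2\omega}\,|\hat g(\bk)|^2\,|\hat h(\omega)|^2,\qquad\omega=\sqrt{\bk^2+\sigma}.
\end{equation}
Now $\bk^2/\omega\le|\bk|$, and $(1+\sigma)|\hat h(\omega)|\le(1+\omega^2)|\hat h(\omega)|\le\|h-h''\|_{L^1}$. Also $\int|\bk||\hat g|^2d^3k/(2\pi)^3\le\|g\|\|\nabla g\|$. Therefore $w(\sigma)\le C(1+\sigma)^{-2}$, and comparison of (\ref{eq:V}) with (\ref{eq:run}) gives (\ref{eq:Vbeta}).

As $h$ is smooth, the same argument gives $w(\sigma)\le C_n(1+\sigma)^{-n}$ for every $n$. For $R\ge r$ the integrand of (\ref{eq:V}) is then at most $C_n(1+sr^2)^{1-n}$, which is $\rho$-integrable for large $n$. The integrand vanishes at $s=0$ and tends to zero for each $s>0$. So $V(R)\to0$ by dominated convergence. Finally, for $s>0$,
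\[
\int_r^\infty sR^2\,w(sR^2)\,\frac{dR}R=\frac12\int_{sr^2}^\infty w(\sigma)\,d\sigma\le C_n(1+sr^2)^{1-n},
\]
and we integrate over $\rho$. \fin

The limit $V(R)\to0$ is known. It is the reason for averaging over a time proportional to $R$, as was done by Requardt and, in QED, by Morchio and Strocchi \cite{REQ}.

The two lemmas give our substitute for the formula of Lorentz. It involves no hypothesis on the size.

\head{Theorem 1} \emph{If a state of mean energy $E<\infty$ localizes the charge $q$ at the scale $R$, then $V(R)>0$ and}
\begin{equation}\label{eq:E}
E\ \ge\ \frac1{16\pi R}\,\log\frac{q^2}{256K^2\,V(R)} .
\end{equation}
\emph{Consequently}
\begin{equation}\label{eq:beta}
\beta(1/R)\ \ge\ \frac{\pi\,\alpha^2q^2}{64K^2C}\;e^{-16\pi RE}.
\end{equation}

\head{Proof} Let $\theta=|q|/4$ and $\lambda>0$. Apply Lemma 1 with $L=2R$ and $B=1+\lambda\min(|Q_R|,\theta)$. By (b) we may take $b=1+\lambda K\sqrt{V(R)}$. By (a), and since $\log B\ge0$, the left side of (\ref{eq:bek}) is at least $\frac12\log(1+\lambda\theta)$. Thus
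\[
1+\lambda\theta\ \le\ e^{8\pi RE}\,\big(1+\lambda K\sqrt{V(R)}\big)^2 .
\]
If $V(R)$ were zero, this would fail for large $\lambda$. The choice $\lambda=1/(K\sqrt{V(R)})$ gives $\theta\le4K\sqrt{V(R)}\,e^{8\pi RE}$, which is (\ref{eq:E}). Inserting (\ref{eq:Vbeta}) gives (\ref{eq:beta}). \fin

\section{The zero-mass level}

Weinberg and Witten (1980) \cite{WW} excluded massless charged particles of helicity greater than $1/2$. For lower helicities, Gribov (1982) \cite{GRI} argued that the charge is screened in massless QED, and Morchio and Strocchi (1986) \cite{MS86} that massless charged particles are confined. Prabhu, Satishchandran and Wald (2022) \cite{PSW} found that the soft photon dressing of a massless charge carries infinite energy. These works concern a particular dynamics, or one-particle or asymptotic states. The following statement refers to none of these.

\head{Theorem 2} \emph{Let $M(R)$ be the infimum of the mean energies of the states that localize the charge $q$ at the scale $R$, with $M(R)=\infty$ if there are none. Then}
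\begin{equation}\label{eq:M}
R\,M(R)\to\infty\qquad(R\to\infty).
\end{equation}
\emph{Moreover, $R\,M(R)-\frac1{16\pi}\log\log(R/r)$ is unbounded above as $R\to\infty$. In particular, a nonzero electric charge of finite size has $m>0$.}

\head{Proof} By (\ref{eq:E}), $e^{-16\pi RM(R)}\le256K^2V(R)/q^2$. Since $V(R)\to0$, we have (\ref{eq:M}). If the second claim failed, $V(R)$ would exceed a positive multiple of $1/\log(R/r)$ for all large $R$. The integral in Lemma 2 would then diverge. Lastly, $m=0$ and (\ref{eq:size}) would give $RM(R)\le\kappa$ for all $R\ge r$, contradicting (\ref{eq:M}). \fin

The classical self-energy could not give this conclusion. It keeps $R\,M(R)$ constant, which is just the behaviour of a massless wave packet.

\section{The minimum mass scale}

We first recall the lowest order of perturbation theory. A Dirac particle of mass $m$ and charge $q$ contributes
\begin{equation}\label{eq:loop}
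d\rho(s)=\frac{\alpha q^2}{3\pi}\Big(1+\frac{2m^2}s\Big)\sqrt{1-\frac{4m^2}s}\;\frac{ds}s,\qquad s>4m^2 .
\end{equation}
This formula underlies the limits on light charges from the Lamb shift and from tests of Coulomb's law \cite{MCP}. It also underlies the link between the charged mass and the breaking of the electric one-form symmetry \cite{COR}. We show that the exact vacuum polarization can never fall below a fixed multiple of the one-loop result. Put
\begin{equation}\label{eq:c}
c=\frac{\pi}{64K^2C}\;e^{-16\pi(\kappa+1)} .
\end{equation}
This number depends only on the detector and on the constants $K$, $\kappa$.

\head{Theorem 3} \emph{Let a charge $q\ne0$ have mass $m$ and size at most $r$, with $m\le1/r$. Then $m>0$, and for $0<\Lambda\le1/r$}
\begin{equation}\label{eq:main}
\alpha(\Lambda)-\alpha\ \ge\ c\,\alpha^2q^2\,\log\Big(1+\frac{\Lambda^2}{m^2}\Big).
\end{equation}
\emph{Hence every charge $q\neq0$ of size at most $r$ satisfies, for each such $\Lambda$,}
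\begin{equation}\label{eq:mass}
m\ \ge\ \min\left\{\frac1r,\ \ \Lambda\left[\exp\Big(\frac{\alpha(\Lambda)-\alpha}{c\,\alpha^2q^2}\Big)-1\right]^{-1/2}\right\}.
\end{equation}

\head{Proof} Theorem 2 gives $m>0$. We may suppose $\alpha(\Lambda)$ finite. For $m\le\Lambda\le1/r$, take $R=1/\Lambda$ in (\ref{eq:size}). The state has $RE\le\kappa+1$, so (\ref{eq:beta}) gives
\begin{equation}\label{eq:floor}
\beta(\Lambda)\ge c\,\alpha^2q^2,\qquad m\le\Lambda\le1/r .
\end{equation}
By (\ref{eq:run}),
\begin{equation}\label{eq:diff}
\alpha(\Lambda)-\alpha=\alpha\int_{s>0}\frac{\Lambda^2\,d\rho(s)}{s+\Lambda^2}\ \ge\ \beta(\Lambda),
\end{equation}
and so $\alpha(m)-\alpha\ge c\,\alpha^2q^2$.

Write $y=\Lambda^2/m^2$. For $y\ge1$ we integrate (\ref{eq:floor}) from $m$ to $\Lambda$ and obtain
\[
\alpha(\Lambda)-\alpha\ge c\,\alpha^2q^2(1+\log y)\ge c\,\alpha^2q^2\log(1+y).
\]
For $y\le1$ we use that $(\alpha(\Lambda)-\alpha)/\Lambda^2$ is non-increasing, by (\ref{eq:diff}). Then
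\[
\alpha(\Lambda)-\alpha\ge y\,(\alpha(m)-\alpha)\ge c\,\alpha^2q^2\log(1+y).
\]
This proves (\ref{eq:main}). Solving for $m$, and adding the case $m>1/r$, gives (\ref{eq:mass}). \fin

Let $\alpha'=\alpha\int_{s>0}d\rho(s)/s$ be the slope of the running coupling with respect to $\Lambda^2$ at the origin. Dividing (\ref{eq:main}) by $\Lambda^2$ and letting $\Lambda\to0$, we find
\begin{equation}\label{eq:slope}
m^2\ \ge\ c\,\alpha^2q^2/\alpha'
\end{equation}
for every charge no larger than its Compton length. So a single number, a property of the vacuum, bounds $m/|q|$ for all such charges at once, whether elementary or composite, weakly or strongly interacting.

In Nature $\alpha'$ is the Uehling coefficient in the Lamb shift, and it is close to $\alpha^2/(15\pi m_e^2)$. With that value, (\ref{eq:slope}) reads $m\ge\sqrt{15\pi c}\;|q|\,m_e$. In this sense, and up to the small factor $\sqrt{15\pi c}$, the electron scale is a floor for charged masses, as proposed in \cite{BR}.

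\section{The Landau scale}

Landau and Pomeranchuk (1955) \cite{LP} argued from the leading logarithms that a Dirac charge of mass $m$ cannot remain pointlike beyond energies of about $m\,e^{3\pi/(2\alpha q^2)}$. Read backwards, this bounds the mass in terms of the size. The same exponential form now follows without summing any series.

\head{Theorem 4} \emph{Let a charge $q\ne0$ have mass $m$ and size at most $r$, and let $\alpha(\Lambda)$ be finite. Suppose that either}

(i) \emph{$\alpha(1/r)\le2\alpha$, or}

(ii) \emph{the states in (\ref{eq:size}) localize the running charge $q\,\alpha(1/R)/\alpha$.}

\noindent\emph{Then}
\begin{equation}\label{eq:landau}
m\,r\ \ge\ \exp\Big(-\frac1{2c\,\alpha q^2}\Big).
\end{equation}

\head{Proof} By Theorem 2 we have $m>0$, and we may suppose $mr\le1$. In case (i), put $\Lambda=1/r$ in (\ref{eq:main}). In case (ii), replace $q$ by $q\,\alpha(\Lambda)/\alpha$ in (\ref{eq:beta}). This gives $\beta(\Lambda)\ge c\,q^2\alpha(\Lambda)^2$ for $m\le\Lambda\le1/r$. Integrating,
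\[
\frac1\alpha\ \ge\ \frac1{\alpha(m)}-\frac1{\alpha(1/r)}\ \ge\ c\,q^2\log\frac1{m^2r^2},
\]
which is (\ref{eq:landau}). \fin

Hypothesis (ii) says that a small detector sees the partly unscreened charge. Under it the coupling may become arbitrarily strong, and still $r$ cannot be sent to zero with $\alpha$, $m$, $K$ and $\kappa$ fixed. This is a precise, though conditional, form of the connection between triviality and minimum mass suggested in \cite{BR}.

Gravitation suggests other bounds. G\'omez and Letschka \cite{GL} proposed one from the form factors of charged black holes. The ``Festina Lente'' conjecture \cite{FL} asks for $m^2\gtrsim|q|\sqrt\alpha\,M_{Pl}H_{dS}$, where $H_{dS}$ is the Hubble rate of de Sitter space. In our Universe this is numerically much stronger than (\ref{eq:landau}). However, it is unproved, and it becomes empty in flat space. Our theorems neither use it nor establish it.

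\section{Two free-field examples}

The proofs used (\ref{eq:max}) only through (\ref{eq:KL}). They therefore apply also to the current of free Dirac fields, with $\rho$ given by the photon term plus (\ref{eq:loop}), that is, to QED at lowest order. This lets us test the hypotheses and the conclusions.

\head{One Dirac field} We claim that, for a suitable detector, a Dirac field of any mass $m$ and of charge $q=1$ satisfies (a), (b) and (\ref{eq:size}) for \emph{all} $R>0$, with $K=1$ and $\kappa=76$.

Take $h$ supported in $|t|\le1/8$. Take $g=1$ for $|\bx|\le1/6$ and $g=0$ for $|\bx|\ge5/6$. The infimum of $\|h\|^2$ is $4$. That of $\|\nabla g\|^2$ is the capacity of the spherical condenser, $4\pi/(6-\frac65)=5\pi/6$. Their product is $10\pi/3$, so we can choose smooth functions with $\|h\|^2\|\nabla g\|^2\le27\pi/8$.

In (\ref{eq:loop}) the product of the two mass-dependent factors is at most $1$. From (\ref{eq:V}) and (\ref{eq:w}), with $d\sigma=2\omega\,d\omega$ and $\int_0^\infty|\hat h|^2d\omega=\pi\|h\|^2$, we get
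\begin{equation}\label{eq:Vfree}
V(R)\le\frac1{12\pi^2}\int_0^\infty w(\sigma)\,d\sigma\le\frac{\|\nabla g\|^2\|h\|^2}{12\pi}\le\frac9{32}.
\end{equation}

Let $D$ be the one-particle Dirac Hamiltonian. Then $Q_R$ is the normal-ordered second quantization of the bounded operator
\[
G=\int dt\;\frac{h(t/R)}R\;e^{itD}\,g(\bx/R)\,e^{-itD}.
\]
The part of $G$ that maps negative to positive energies has squared Hilbert--Schmidt norm $V(R)<\infty$. By Lundberg's theorem \cite{LUN}, $Q_R$ is therefore self-adjoint, and $e^{iuQ_R}$ implements $e^{iuG}$ on the field $\Psi$.

The lowest Dirichlet eigenvalue of the ball $|\bx|<R/24$ is $(24\pi/R)^2$, and $24\pi<76$. So there is a smooth spinor $f$ supported in that ball with $\|f\|=1$ and $\|\nabla f\|\le76/R$. Put
\[
A=\int d^3x\,f^\dagger(\bx)\Psi(0,\bx),\qquad \psi=(A+A^*)\Omega .
\]
The operator $A+A^*$ is unitary. The vector $\psi$ lies in the sum $\mathcal H$ of the sectors of charge $\pm1$, where $\inf\operatorname{spec}H=m$. Its energy is $\langle f,|D|f\rangle\le m+76/R$, which is (\ref{eq:size}). By locality $A+A^*$ commutes with $Q_R(x)$ for $x\in W_{2R}$, so (b) holds with $K=1$.

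For $|t|\le R/8$ the function $e^{-itD}f$ is supported in $|\bx|\le R/6$. Hence $Gf=f$, and $A^*$ and $A$ shift $Q_R$ by $+1$ and $-1$. Let $\chi$ be the indicator function of $(-\frac14,\frac14)$. Vectors of different total charge are orthogonal, so
\[
\|\chi(Q_R)\psi\|^2=\|A^*\chi(Q_R+1)\Omega\|^2+\|A\,\chi(Q_R-1)\Omega\|^2 .
\]
As $\|A\|=1$, this is at most the vacuum probability that $|Q_R|>3/4$. By Chebyshev's inequality and (\ref{eq:Vfree}), that probability is at most $\frac{16}9V(R)\le\frac12$. This proves (a), and the claim.

For $m>0$, on the other hand, (\ref{eq:loop}) gives
\begin{equation}\label{eq:upper}
\alpha(\Lambda)-\alpha\le\frac{\alpha^2}{3\pi}\int_{4m^2}^\infty\frac{\Lambda^2\,ds}{s(s+\Lambda^2)}\le\frac{\alpha^2}{3\pi}\log\Big(1+\frac{\Lambda^2}{m^2}\Big).
\end{equation}
So, from the inputs we have used, (\ref{eq:main}) can be improved only in the value of $c$, whatever the ratio $\Lambda/m$.

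\head{A tower of Dirac fields} Take independent fields with charges $2^{-n}$ and masses $4^{-n}\mu$, for $n\ge1$. As in (\ref{eq:upper}),
\[
\alpha(\Lambda)-\alpha\le\frac{\alpha^2}{3\pi}\sum_n4^{-n}\log\big(1+16^n\Lambda^2/\mu^2\big)<\infty ,
\]
so (\ref{eq:KL}) holds with an admissible $\rho$. But $2^n$ slow particles of the $n$-th kind have total charge $1$, and energy as close to $2^{-n}\mu$ as we like. The sector of unit charge thus has $m=0$. Some condition on the size is therefore indispensable in any argument from (\ref{eq:KL}) and positive energy.

\section{Conclusions}

For charges of finite size, the assumption of \cite{BR} has become a theorem. (1) Localizing a charge within a distance $R$ costs an energy that exceeds any multiple of $1/R$ when $R$ is large. (2) No charge of finite size is massless. (3) The exact vacuum polarization is at least a fixed multiple of the one-loop logarithm, which gives the lower bounds (\ref{eq:mass}) and (\ref{eq:slope}). (4) Landau's exponential relation between mass and size holds as an inequality, under either hypothesis of Theorem 4.

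Several things remain open. The constant $c$ is explicit but extremely small, so our bounds do not compete with experimental limits, and they do not explain the value $0.511$ MeV. No interacting four-dimensional electrodynamics has been constructed rigorously, and we have verified the size condition only for free fields. It would be interesting to derive that condition from charge quantization and a bound on the number of species, both of which fail in our second example. The other mass scales of \cite{BR}, and the three generations, are untouched by our argument.

\begin{thebibliography}{99}
\bibitem{BR} L. J. Boya and C. Rivera, \emph{On the scales of masses in elementary particles}, arXiv preprint (April 2011).
\bibitem{B82} D. Buchholz, Commun. Math. Phys. 85 (1982) 49.
\bibitem{WW} S. Weinberg and E. Witten, Phys. Lett. B 96 (1980) 59.
\bibitem{GRI} V. N. Gribov, Nucl. Phys. B 206 (1982) 103.
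\bibitem{MS86} G. Morchio and F. Strocchi, Ann. Phys. 172 (1986) 267.
\bibitem{PSW} K. Prabhu, G. Satishchandran and R. M. Wald, Phys. Rev. D 106 (2022) 066005.
\bibitem{LP} L. D. Landau and I. Ya. Pomeranchuk, Dokl. Akad. Nauk SSSR 102 (1955) 489.
\bibitem{COR} C. C\'ordova, K. Ohmori and T. Rudelius, \emph{Generalized symmetry breaking scales and weak gravity conjectures}, arXiv:2202.05866.
\bibitem{GL} C. G\'omez and R. Letschka, \emph{Masses and electric charges: gauge anomalies and anomalous thresholds}, arXiv:1903.01311.
\bibitem{FL} M. Montero, T. Van Riet and G. Venken, arXiv:1910.01648; M. Montero, C. Vafa, T. Van Riet and G. Venken, arXiv:2106.07650. For its present status see K. Nakamura and M. Yamada, arXiv:2609.37674.
\bibitem{KL} G. K\"all\'en, Helv. Phys. Acta 25 (1952) 417; H. Lehmann, Nuovo Cimento 11 (1954) 342.
\bibitem{B86} D. Buchholz, \emph{Gauss' law and the infraparticle problem}, Phys. Lett. B 174 (1986) 331.
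\bibitem{BDMRS} D. Buchholz, S. Doplicher, G. Morchio, J. E. Roberts and F. Strocchi, \emph{Quantum delocalization of the electric charge}, arXiv:hep-th/0011015, and the work of O. Steinmann cited there.
\bibitem{DMV} C. D'Antoni, G. Morsella and R. Verch, arXiv:math-ph/0307048.
\bibitem{HEG} G. C. Hegerfeldt, Phys. Rev. D 10 (1974) 3320.
\bibitem{FC} R. Falcone and C. Conti, \emph{An inequality for relativistic local quantum measurements}, arXiv:2509.11599.
\bibitem{LON} R. Longo, \emph{A Bekenstein-type bound in QFT}, arXiv:2409.14408. It builds on D. Buchholz, C. D'Antoni and R. Longo, Commun. Math. Phys. 270 (2007) 267; see also H. Casini, arXiv:0804.2182.
\bibitem{HL} S. Hollands and R. Longo, \emph{Bekenstein bound for approximately local charged states}, arXiv:2501.03849.
\bibitem{CF} F. Ceyhan and T. Faulkner, Commun. Math. Phys. 377 (2020) 999. See also S. Hollands, R. Longo and G. Morsella, \emph{A quantum dominant energy condition}, arXiv:2608.01814.
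\bibitem{SBT} D. Sutter, M. Berta and M. Tomamichel, Commun. Math. Phys. 352 (2017) 37.
\bibitem{REQ} M. Requardt, Commun. Math. Phys. 50 (1976) 259; G. Morchio and F. Strocchi, J. Math. Phys. 44 (2003) 5569.
\bibitem{MCP} M. Gl\"uck, S. Rakshit and E. Reya, arXiv:hep-ph/0703140; J. Jaeckel, arXiv:0904.1547.
\bibitem{LUN} L.-E. Lundberg, Commun. Math. Phys. 50 (1976) 103.
\end{thebibliography}
\end{document}
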